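\documentclass{elsart}
\usepackage{amsmath,amssymb}

\newcommand{\req}[1]{(\ref{#1})}
\newcommand{\avg}[1]{\langle{#1}\rangle}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\begin{frontmatter}
\title{Learning a resource level from the true history: a rigorous phase diagram of El Farol and minority games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine which resource levels a minority mechanism can learn. With random information it learns every level that any strategy-selection rule can learn, and we obtain the critical line for any bias and any number of strategies. We then prove that slowly learning agents who use the true history of the game have the same critical line. With the true history and the sign payoff, the resource is overused asymptotically half of the time on both sides of this line.
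\end{abstract}
\end{frontmatter}

Three decades of work on the El Farol bar problem (EFBP) \cite{Arthur} and the Minority Game (MG) \cite{CZ97} have made them standard models of collective learning. Challet \cite{C03} argued from examples that a minority mechanism is at work whenever agents learn a resource level, be it constant, time-varying or hidden. His quantitative statement is a phase diagram for agents who use the last $M$ outcomes: the level is learnt below a critical line, which ends when the bias $\gamma$ of the strategies reaches $1/\sqrt\pi$. That diagram, however, comes from a replica calculation with two strategies per agent, in which the true history is replaced by a random one \cite{CM03}. The replacement is due to Cavagna \cite{Cavagna}, and the standard solutions of the MG rely on it too \cite{CMZ,MCZ,HC}. Two questions remain. Which levels does a minority mechanism actually learn? And is the answer the same when the agents produce their own information?

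The second question is the harder one, because true histories are not visited uniformly. Challet and Marsili \cite{Memory} treated them with a fitted distribution of visits. Coolen \cite{Coolen} derived generating functional equations for the unbiased game and solved them assuming stationarity and short history correlation times. These works and simulations suggest that the critical point of the MG does not move, and simulations suggest the same for non-linear payoffs \cite{LVS}. To our knowledge neither statement has been proved. With biased strategies, true and random histories are known to behave very differently \cite{CM03}.

We proceed from the simplest setting to the most difficult. Theorems~\ref{t1} and~\ref{t2} concern random information. They prove the predictions of Refs.~\cite{CM03,MCZ} for the predictability, and extend them to arbitrary level profiles with any number of strategies. Theorems~\ref{t3}--\ref{t5} concern the true history and are the main results. No assumption of stationarity, ergodicity or replica symmetry is made.

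The model is the following. Agent $i=1,\dots,N$ holds $S\ge2$ strategies $a_{i,s}\in\RR^P$. At time $t$ the agents choose strategies $s_i(t)$ independently, with probabilities $x_{i,s}(t)\propto e^{\Gamma U_{i,s}(t)}$ \cite{Thermal}; $\Gamma=\infty$ means that a best strategy is played. Given the information $\mu(t)\in\{1,\dots,P\}$ and the resource level $L(t)$, the excess demand and the scores are
\begin{equation}\label{dyn}
D(t)=\sum_i a_{i,s_i(t)}^{\mu(t)}-L(t),\qquad
U_{i,s}(t+1)=U_{i,s}(t)-a_{i,s}^{\mu(t)}\,g(D(t)).
\end{equation}
The initial conditions are arbitrary. The \emph{linear} payoff is $g(D)=D$ and the \emph{sign} payoff is $g(D)=\sqrt N\sgn D$. We write $\lambda=\Gamma N$ for the learning rate on its usual scale, and $\omega(t)=\sgn D(t)$. \emph{True information} means that $P=2^M$ and $\mu(t)=(\omega(t-M),\dots,\omega(t-1))$.

Let $y^\mu(T)$ be the sum of $g(D(t))$ over the times $t<T$ with $\mu(t)=\mu$, and let $n^\mu(T)$ be the number of these times. The predictability is
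\begin{equation}\label{H}
H_T=\sum_{\mu:\,n^\mu>0}\frac{n^\mu}{T}\Big(\frac{y^\mu}{n^\mu}\Big)^2\ \ge\ \Big(\frac{|y(T)|_1}{T}\Big)^2 .
\end{equation}
Here $|\cdot|_q$ is the $\ell_q$ norm and $|\cdot|=|\cdot|_2$. We say that the level is \emph{learnt} if $H_T\to0$. The limit $T\to\infty$ is always taken first. ``Almost surely'' (a.s.) refers to the dynamics. ``With high probability'' (w.h.p.) refers to the draw of the strategies as $N\to\infty$. The letters $c$ and $C$ denote positive constants that may change from line to line. We often use the strong law for martingales: a martingale whose increments have bounded conditional variance is a.s.\ $o(T)$.

All the proofs use one polytope and one potential. Let $\bar L^\mu$ be the mean level given $\mu$, and $\Delta\subset\RR^S$ the probability simplex. Define
\[
k(x)=\sum_{i,s}x_{i,s}a_{i,s}-\bar L,\qquad \KK=k(\Delta^N),
\]
\[
f(y)=\max_{k\in\KK}(-k\cdot y)=\bar L\cdot y+\sum_i\max_s(-a_{i,s}\cdot y),\qquad d=\min_{|y|=1}f(y).
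\]
Thus $d>0$ if and only if $0$ is interior to $\KK$, and $d=-\mathrm{dist}(0,\KK)<0$ if $0\notin\KK$.

Since $U_{i,s}(t)=U_{i,s}(0)-a_{i,s}\cdot y(t)$, the probabilities $x$ are functions of $y$. So is the vector $m(y)=k(x(y))\in\KK$ of expected excess demands. For $\Gamma<\infty$ we use the standard potential of exponential learning \cite{CBL},
\[
F(y)=\bar L\cdot y+\frac1\Gamma\sum_i\ln\sum_s e^{\Gamma[U_{i,s}(0)-a_{i,s}\cdot y]},\qquad \nabla F=-m .
\]
Both $\sum_sx_{i,s}U_{i,s}$ and $\Gamma^{-1}\ln\sum_se^{\Gamma U_{i,s}}$ lie within $\Gamma^{-1}\ln S$ of $\max_sU_{i,s}$. Hence, with $C_0=N\Gamma^{-1}\ln S+2\sum_i\max_s|U_{i,s}(0)|$,
\begin{equation}\label{best}
|F(y)-f(y)|\le C_0,\qquad -y\cdot m(y)\ge f(y)-C_0 .
\end{equation}
The second inequality also holds for $\Gamma=\infty$.

For binary strategies, $a_{i,s}^\mu\in\{0,1\}$, each second derivative of $F$ is $\Gamma$ times a sum of $N$ covariances of binary variables, so that
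\begin{equation}\label{lip}
|\partial m^\mu/\partial y^\nu|\le\lambda/4 .
\end{equation}
Let $\Ex_t$ be the expectation given the past and $\mu(t)$. Put $F_t=F(y(t))$ and $m_t=m^{\mu(t)}(y(t))=\Ex_tD(t)$. Taylor's formula gives
\begin{equation}\label{drift}
\Ex_tF_{t+1}-F_t\le-m_t\,\Ex_tg(D(t))+\frac\lambda8\,\Ex_tg(D(t))^2 .
\end{equation}

We begin with random information and a level that varies in time.

\begin{thm}\label{t1}
Let the pairs $(\mu(t),L(t))$ be i.i.d.\ and independent of the agents' randomisation, with $\rho^\mu=\Pr\{\mu(t)=\mu\}>0$ and $\Ex L(t)^2<\infty$. Let $k_*$ minimise $\sum_\mu\rho^\mu(k^\mu)^2$ on $\KK$, and call the minimum $H$. For the linear payoff, any real strategies and any $\Gamma\in(0,\infty]$, a.s.\ $y^\mu/n^\mu\to k_*^\mu$ and $H_T\to H$. Any other rule that selects the strategies before $(\mu(t),L(t))$ is drawn has $\liminf H_T\ge H$ a.s.
\end{thm}

\begin{pf}
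The argument is that of Blackwell's approachability theorem \cite{Blackwell}, in the form used for herding \cite{Herding}. Set $z^\mu(t)=y^\mu(t)-t\rho^\mu k_*^\mu$ and $Z_t=\sum_\mu z^\mu(t)^2/\rho^\mu$. Before $\mu(t)$ is drawn, the increment of $z^\mu$ has conditional mean $\rho^\mu(m^\mu-k_*^\mu)$ and a bounded second moment. The conditional mean of $Z_{t+1}-Z_t$ is therefore at most
\[
2y\cdot(m-k_*)-2t\sum_\mu\rho^\mu k_*^\mu(m^\mu-k_*^\mu)+C .
\]
The first term is at most $2C_0$ by \req{best}. The sum is non-negative, because $k_*$ is optimal and $m\in\KK$. Hence $\Ex Z_t\le Ct$, and the Borel--Cantelli lemma gives $z(j^2)/j^2\to0$ a.s. The increments of $z$ are at most $C(1+|L(t)|)$. By the law of large numbers they add up to $o(j^2)$ between times $j^2$ and $(j+1)^2$. Thus $z(T)/T\to0$, while $n^\mu/T\to\rho^\mu$.

For any other rule, let $k(t)\in\KK$ correspond to the strategies selected at time $t$. Then $y^\mu(T)-\rho^\mu\sum_{t<T}k^\mu(t)$ is a martingale and is $o(T)$. As $\KK$ is convex and closed, it contains every limit point of $(y^\mu/n^\mu)_\mu$. \qed
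\end{pf}

This gives the thesis of Ref.~\cite{C03} an exact form: if any rule can learn the level, even that of a central planner, then the minority mechanism learns it. The proof allows a different $\Gamma$ for each agent, so it covers the other examples of that paper. Its two coupled groups of traders are one population with strategies $a_{i,s}$ and $-b_{j,s}$ and level $0$. Its banks, at fixed company wealth, are agents whose actions are interest payments and whose level is the company's random income.

The next task is to find the sign of $d$ for random strategies. Let the $a_{i,s}^\mu\in\{0,1\}$ be independent with fixed mean $\bar a\in(0,1)$, and let $\bar L$ be deterministic. Put $\sigma^2=\bar a(1-\bar a)$ and $b^\mu=(N\bar a-\bar L^\mu)/\sigma$. The thermodynamic limit is taken at fixed $S$, with
\begin{equation}\label{limit}
P/N\to\alpha\in(0,\infty),\qquad |b|/N\to\gamma<\infty,\qquad |b|_\infty/N\to0 .
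\end{equation}
For a constant level, $\gamma=\lim\sqrt P\,|\bar a-L/N|/\sigma$ is the bias of Refs.~\cite{C03,CM03}. With $h$ a standard Gaussian vector in $\RR^S$, define
\[
w(r)=\Ex\max_{x\in\Delta}\Big(h\cdot x-\frac r2|x|^2\Big),\qquad
\Psi=\inf_{r>0}\Big[\frac{\alpha}{2r}+\frac{r\gamma^2}{2\alpha}-w(r)\Big],
\]
\begin{equation}\label{ac}
\alpha_c(S,\gamma)=\sup_{r>0:\ w(r)>\gamma}r\Big[w(r)+\sqrt{w(r)^2-\gamma^2}\Big],
\end{equation}
where an empty supremum is $0$.

\begin{thm}\label{t2}
In the limit \req{limit}, $\mathrm{dist}(0,\KK)/N\to\sigma\Psi_+$ in probability, where $\Psi_+=\max(\Psi,0)$. W.h.p., $d\ge cN$ if $\alpha<\alpha_c$, and $d\le-cN$ if $\alpha>\alpha_c$. Moreover $\alpha_c\le(S-1)/2$, and $\alpha_c>0$ if and only if $\gamma<\Ex\max_sh_s$.
\end{thm}

\begin{pf}
The identity
\begin{equation}\label{root}
\sqrt{\alpha q+\gamma^2}=\min_{r>0}\Big[\frac\alpha{2r}+\frac{r\gamma^2}{2\alpha}+\frac{rq}2\Big]
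\end{equation}
shows that $\Psi$ is the infimum of $(\alpha\Ex|x(h)|^2+\gamma^2)^{1/2}-\Ex\,h\cdot x(h)$ over measurable maps $x:\RR^S\to\Delta$. As $1/S\le|x|^2\le1$, $\Psi$ is strictly increasing in $\alpha$ and in $\gamma$. The bracket that defines $\Psi$ is negative exactly when $w>\gamma$ and $\alpha$ lies between the two numbers $r[w\pm\sqrt{w^2-\gamma^2}]$. Hence $\Psi<0$ for $\alpha<\alpha_c$ and $\Psi>0$ for $\alpha>\alpha_c$. The criterion for $\alpha_c>0$ follows from $\sup_rw(r)=\Ex\max_sh_s$.

Let $h_\perp$ be the component of $h$ orthogonal to $(1,\dots,1)$. Then $2rw(r)=\Ex\max_{u\in r\Delta}(2h_\perp\cdot u-|u|^2)$. Add the same identity for $-h_\perp$, and use $|u-u'|^2\le|u|^2+|u'|^2$, which holds for non-negative vectors:
\[
4rw(r)\le\Ex\max_{u,u'}\big[2h_\perp\cdot(u-u')-|u-u'|^2\big]\le\Ex|h_\perp|^2=S-1 .
\]
Thus $\alpha_c\le(S-1)/2$.

We have $k(x)=\sigma(Gx+b)$, where the $P\times NS$ matrix $G$ has i.i.d.\ bounded entries of mean $0$ and variance $1$. For $0\le\varepsilon<1$, shrink the simplex to $\Delta_\varepsilon=(1-\varepsilon)\Delta+\varepsilon(1,\dots,1)/S$, and define $\KK_\varepsilon$, $f_\varepsilon$ and $\Psi_\varepsilon$ accordingly. The representation of $\Psi$ above gives $\Psi_\varepsilon=\Psi+O(\varepsilon)$. We claim that
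\begin{equation}\label{claim}
N^{-1}\min_{x\in\Delta_\varepsilon^N}|Gx+b|\to(\Psi_\varepsilon)_+\quad\text{in probability.}
\end{equation}

Suppose first that $G$ is Gaussian. We use the convex Gaussian min--max theorem \cite{Gordon}. Let $X,Y$ be compact convex sets, $\psi$ a continuous convex--concave function, and $h',h''$ independent standard Gaussian vectors. The theorem states that each tail probability of $\min_X\max_Y[y\cdot Gx+\psi]$ is at most twice the corresponding one of $\min_X\max_Y[\,|x|\,h'\cdot y-|y|\,h''\cdot x+\psi]$. With $Y$ the unit ball and $\psi=b\cdot y$, the second quantity is
\[
\min_x\Big(\big|\,|x|h'+b\,\big|-h''\cdot x\Big)_+ .
\]
Uniformly in $x$, $N^{-2}\big|\,|x|h'+b\,\big|^2=\alpha|x|^2/N+\gamma^2+o(1)$ in probability. Apply \req{root} with $q=|x|^2/N\in[1/S,1]$, so that $r$ may be confined to a compact interval. At fixed $r$ the minimum over $x$ splits into $N$ i.i.d.\ terms, each $\frac12$-Lipschitz in $r$. The law of large numbers then holds uniformly in $r$, which gives \req{claim}.

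For binary strategies we use Lindeberg's method, as in Ref.~\cite{Lindeberg}. Put $R_\mu(x)=(Gx+b)^\mu/\sqrt N$, take a finite $\delta$-net $X_0$ of $\Delta_\varepsilon$, and let
\[
\Phi=-\frac1{\beta N}\ln\sum_{x\in X_0^N}e^{-\beta\sum_\mu R_\mu(x)^2}.
\]
In both ensembles $\|G\|\le C\sqrt N$ w.h.p. In that case $\Phi$ differs from the square of the left side of \req{claim} by at most $C\delta+\beta^{-1}\ln|X_0|$. It therefore suffices to show that, for fixed $\delta$ and $\beta$ and any $\varphi$ with three bounded derivatives, $\Ex\varphi(\Phi)$ differs by $o(1)$ between the ensembles.

Let $[\cdot]$ be the Gibbs average, and $\partial$ the derivative with respect to one entry $G_{\mu j}$. Since $\partial R_\mu=x_j/\sqrt N$, differentiation gives $|\partial^l\Phi|\le CN^{-1-l/2}(1+[|R_\mu|^l])$ for $l\le3$. Hence
\[
|\partial^3\varphi(\Phi)|\le CN^{-5/2}\big(1+[|R_\mu|^3]\big).
\]
Let $[\cdot]_\mu$ be the Gibbs average with row $\mu$ removed. The weight $e^{-\beta R_\mu^2}$ decreases with $|R_\mu|$, so Chebyshev's association inequality gives $[|R_\mu|^3]\le[|R_\mu|^3]_\mu$. When the entry ranges between $0$ and $G_{\mu j}$, this is at most $4[|R^0_\mu|^3]_\mu+4|G_{\mu j}|^3$, where $R_\mu^0$ is $R_\mu$ with that entry set to $0$. The first term is independent of $G_{\mu j}$. Its expectation is at most $C(1+|b^\mu|^3N^{-3/2})$ for any mixture of Gaussian and binary entries, because $[\cdot]_\mu$ is independent of row $\mu$. Now exchange the entries one at a time. The Taylor terms of order at most two cancel, and the total error is at most
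\[
CN^{-3/2}\sum_\mu\big(1+|b^\mu|^3N^{-3/2}\big)\le C\big(N^{-1/2}+|b|_\infty/N\big)\to0 .
\]
This proves \req{claim}. Taking $\varepsilon=0$ gives the limit of the distance, and the case $\alpha>\alpha_c$.

For $\alpha<\alpha_c$ we must pass from a distance $o(N)$ to an interior point. Fix $\varepsilon>0$ with $\Psi_\varepsilon<0$. By \req{claim}, w.h.p.\ $f_\varepsilon(y)\ge-\mathrm{dist}(0,\KK_\varepsilon)|y|\ge-o(N)|y|$ for all $y$. Furthermore,
\begin{align*}
f(y)-f_\varepsilon(y)&=\frac\varepsilon S\sum_{i,s}\Big(a_{i,s}\cdot y-\min_{s'}a_{i,s'}\cdot y\Big)\\
&\ge\frac\varepsilon S\sum_i\sum_{l\le S/2}|(a_{i,2l-1}-a_{i,2l})\cdot y|=\frac\varepsilon S|\Xi y|_1 .
\end{align*}
The matrix $\Xi$ has $n=\lfloor S/2\rfloor N$ rows, $P$ columns, and i.i.d.\ bounded symmetric non-degenerate entries. Also $\lim n/P>1$, since $\alpha<(S-1)/2$. By the theorem of Litvak {\em et al.} \cite{LPRTV}, such a matrix satisfies w.h.p.\ $|\Xi y|_1\ge cn|y|$ for all $y$. Hence $d\ge cN$. \qed
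\end{pf}

For uniform random information, Theorems~\ref{t1} and~\ref{t2} give $H/N\to\sigma^2\Psi_+^2/\alpha$ at every learning rate, and w.h.p.\ $H=0$ exactly below $\alpha_c$. For $S=2$ the optimal $r$ is $\sqrt2$ times the parameter $\zeta$ of Ref.~\cite{CM03}, and one recovers the line found there, with $\alpha_c(2,0)=0.3374\ldots$ The end point $1/\sqrt\pi$ is the expected maximum of two Gaussian variables. It grows like $\sqrt{2\ln S}$, so any finite bias can be overcome with enough strategies. A level that depends on $\mu$, such as the one created by the producers of Ref.~\cite{Producers}, matters only through $|b|$.

For a constant level, $H$ is convex in $L$ with derivative $-2\avg D$, where $\avg{\cdot}$ is the time average. Hence $2|\avg D|\,|L-N\bar a|\ge H(L)-H(N\bar a)$. If $\gamma>0$ and $\alpha>\alpha_c$, the right side is at least $cN$ w.h.p., and the mean attendance misses the level by at least $c\sqrt N$.

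We now turn to true information. The proof of Theorem~\ref{t1} fails here, since the game might avoid the histories on which the agents are wrong. Ref.~\cite{Memory} observed that unbiased outcomes make all histories equally frequent. We use a version of this remark that needs no stationary state: within $M$ steps, the game can avoid a biased history only by passing through another one. The first result holds for each finite game separately.

\begin{thm}\label{t3}
Consider true information, the linear payoff, any binary strategies and a constant half-integer level $L\in(0,N)$. Assume $d\ne0$, put $\delta=\min\{1/4,\,|d|/(4\sqrt P)\}$, and let
\[
0<\Gamma\le\frac{\delta^2}{(M+1)N^3P^{10}} .
\]
If $d>0$, then a.s.\ $H_T=O(T^{-1}\ln T)$. If $d<0$, then a.s.\ $\liminf H_T>0$. In particular, in the limit \req{limit} with $\Gamma\le N^{-14}$, the level is w.h.p.\ learnt if $\alpha<\alpha_c(S,\gamma)$ and not learnt if $\alpha>\alpha_c(S,\gamma)$.
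\end{thm}

\begin{pf}
We first show that if $|m_t|\le1/4$, each sign of $D=D(t)$ has conditional probability at least $2^{-10}$. Let $v=\Ex_tD^2$, which is at least $1/4$ because $|D|\ge1/2$. The variable $D-m_t$ is a centred sum of independent binary variables, with variance $V\le v$. Therefore $\Ex_tD^4\le8(3V^2+V+m_t^4)\le56v^2$. H\"older's inequality gives
\begin{equation}\label{holder}
(\Ex_t|D|)^2\ge(\Ex_tD^2)^3/\Ex_tD^4\ge v/56 .
\end{equation}
The positive and negative parts of $D$ satisfy $\Ex_tD_\pm=(\Ex_t|D|\pm m_t)/2\ge\Ex_t|D|/4$. By the Cauchy--Schwarz inequality, each sign has probability at least $(\Ex_tD_\pm)^2/v\ge1/896>2^{-10}$.

Suppose now that $|m(y(t))|\ge|d|/2$. This always holds if $d<0$. If $d>0$, it holds by \req{best} as soon as $|y(t)|\ge2C_0/d$. Some history $\nu$ then has $|m^\nu(y(t))|\ge2\delta$. By \req{lip} and $|D|\le N$, $m^\nu$ changes by at most $\Gamma N^2M/4\le\delta$ during the next $M$ steps.

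For $0\le j\le M$, let $E_j$ be the event that either $|m_{t+l}|\ge\delta$ for some $l<j$, or $\omega(t),\dots,\omega(t+j-1)$ are the first $j$ letters of $\nu$. On $E_j$, the event $E_{j+1}$ has conditional probability at least $2^{-10}$. Indeed, it is certain if $|m_{t+l}|\ge\delta$ for some $l\le j$, and otherwise the first paragraph applies. Hence $E_M$ has probability at least $P^{-10}$. On $E_M$, either some $|m_{t+l}|\ge\delta$ with $l<M$, or $\mu(t+M)=\nu$, in which case $|m_{t+M}|\ge\delta$. Therefore $\Ex_t\sum_{j=0}^Mm_{t+j}^2\ge\delta^2P^{-10}$. Summing \req{drift} over the window gives
\begin{equation}\label{block}
\Ex_tF_{t+M+1}-F_t\le-\delta^2P^{-10}+(M+1)\Gamma N^3/8\le-\tfrac12\delta^2P^{-10}.
\end{equation}

The function $F$ is Lipschitz, so $X_n=F_{n(M+1)}$ has bounded increments. If $d<0$, then \req{block} always holds, and the strong law gives $\limsup F_T/T<0$. Hence $\liminf|y(T)|/T>0$, and \req{H} gives $\liminf H_T>0$.

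If $d>0$, then \req{block} holds whenever $X_n$ exceeds a fixed threshold. Expanding the exponential as in Ref.~\cite{Hajek}, we get $\Ex e^{\kappa X_{n+1}}\le(1-c)\Ex e^{\kappa X_n}+C$ for small $\kappa>0$. Thus $\Ex e^{\kappa X_n}$ is bounded, and by Borel--Cantelli $X_n\le C\ln n$ for large $n$. Since $F\ge d|y|-C_0$, we obtain $|y(T)|=O(\ln T)$. Finally $H_T\le N|y(T)|_1/T$. The last assertion follows from Theorem~\ref{t2}, which gives $\delta=1/4$ w.h.p. \qed
\end{pf}

In the limit of slow learning, then, true and random information lead to the same phase for every sample with $d\neq0$. This includes the standard MG with linear payoff, where $\bar a=1/2$, $L=N/2$ and $N$ is odd.

The bound on $\Gamma$ in Theorem~\ref{t3} is far from the usual scale $\lambda=O(1)$. The gap becomes logarithmic when the level is hidden by noise, as it is in the credit model of Ref.~\cite{C03}. The sign payoff of the original MG can then be treated as well. Let
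\[
L(t)=L+\eta\sqrt N\,\chi(t),
\]
where the $\chi(t)$ are independent standard Gaussian variables and $\eta>0$ is fixed but arbitrarily small.

\begin{thm}\label{t4}
Consider true information, this hidden level and either payoff, in the limit \req{limit}. For every $\delta>0$ there are $c,C>0$ such that, for large $N$ and with probability at least $1-\delta$ over the strategies, the following holds a.s.\ for each $0<\lambda\le c/M$:
\begin{align*}
\limsup H_T/N&\le C(\lambda+1/N)&&\text{if }\alpha<\alpha_c(S,\gamma),\\
\liminf H_T/N&\ge c/M^3&&\text{if }\alpha>\alpha_c(S,\gamma).
\end{align*}
The two phases are thus separated at $\alpha_c$ as soon as $\lambda\ll(\ln N)^{-3}$.
\end{thm}

\begin{pf}
Let $\theta_t=\Ex_t\omega(t)$, and let $V_t\le N/4$ be the conditional variance of the attendance. Averaging $\omega(t)$ over $\chi(t)$ gives a function of the attendance whose third derivative is $O(N^{-3/2})$. Replacing the $N$ actions one by one by Gaussian variables therefore gives
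\begin{equation}\label{erf}
\theta_t=\operatorname{erf}\Big(m_t\big/\sqrt{2(V_t+\eta^2N)}\Big)+O(N^{-1/2}).
\end{equation}
Put $u_t=|m_t|/\sqrt N$ for the linear payoff, and $u_t=\min(|m_t|/\sqrt N,1)$ for the sign payoff. In both cases, with $g=g(D(t))$,
\begin{equation}\label{four}
\begin{aligned}
\theta_t^2&\le C(u_t^2+1/N),&\qquad (\Ex_tg)^2&\le C(Nu_t^2+1),\\
\Ex_tg^2&\le CN(1+u_t^2),& m_t\Ex_tg&\ge cNu_t^2-C .
\end{aligned}
\end{equation}
Only the last bound for the sign payoff needs comment. By \req{erf}, $m_t\Ex_tg\ge|m_t|(c\sqrt Nu_t-C)$. If $\sqrt Nu_t\ge2C/c$, this is at least $cNu_t^2/2$. Otherwise $|m_t|$ is bounded by a constant. Inserting \req{four} into \req{drift} gives, for $\lambda$ below a constant,
\begin{equation}\label{drift2}
\Ex_tF_{t+1}-F_t\le-cNu_t^2+C(1+\lambda N).
\end{equation}

Let $\alpha<\alpha_c$. Then w.h.p.\ $d>0$, so $F\ge-C_0$. By \req{drift2} and the strong law, the time average of $Nu_t^2$ is asymptotically at most $C(1+\lambda N)$. By \req{four}, so is that of $(\Ex_tg)^2$. The quantity $y^\mu(T)$ differs from the sum of $\Ex_tg$ over the visits to $\mu$ by a martingale. This martingale is $o(n^\mu)$ if $n^\mu\to\infty$, and bounded otherwise. The Cauchy--Schwarz inequality now gives $H_T\le2T^{-1}\sum_{t<T}(\Ex_tg)^2+o(1)$, which is the first claim.

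Let $\alpha>\alpha_c$. We first show that there is $\kappa\in(0,1)$ such that, with probability at least $1-\delta$,
\begin{equation}\label{spread}
\#\{\mu:|k^\mu|\ge\kappa\sqrt N\}\ge\kappa P\quad\text{for all }k\in\KK .
\end{equation}
Let $k_*$ be the point of $\KK$ closest to $0$. Let $x^{(\mu)}$ minimise $\sum_{\nu\ne\mu}k^\nu(x)^2$, chosen as a function of the rows $\nu\ne\mu$ only. Comparing the two minimisation problems gives $|k_*^\mu|\le|k^\mu(x^{(\mu)})|$. Given the other rows, $k^\mu(x^{(\mu)})$ is a sum of $N$ independent terms of range at most $1$, with mean $O(\sqrt N)$. Write $\|k\|_q=(P^{-1}\sum_\mu|k^\mu/\sqrt N|^q)^{1/q}$. The inequalities of Hoeffding and Markov show that, with probability at least $1-\delta/2$,
\begin{equation}\label{kstar}
\|k_*\|_3\le C,\qquad |k_*|_\infty\le C\sqrt{NM}.
\end{equation}
W.h.p.\ we also have $\|k_*\|_2\ge c$ by Theorem~\ref{t2}, and $\|k\|_2\le C$ on $\KK$ because $\|G\|\le C\sqrt N$. Every $k\in\KK$ satisfies $k\cdot k_*\ge|k_*|^2$, so $\|k\|_{3/2}\ge\|k_*\|_2^2/\|k_*\|_3\ge c$. If $p$ is the fraction of coordinates with $|k^\mu|\ge\kappa\sqrt N$, H\"older's inequality gives $\|k\|_{3/2}^{3/2}\le\kappa^{3/2}+p^{1/4}\|k\|_2^{3/2}$. For small $\kappa$ this forces $p\ge\kappa$, which is \req{spread}.

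Next we show that $Q=\Ex_t\sum_{j=0}^Mu_{t+j}^2$ is bounded below by a constant. A sign with mean $\theta$ has relative entropy at most $\theta^2$ with respect to a fair sign. By the chain rule and Jensen's inequality, the conditional law of $\mu(t+M)$ has relative entropy at most
\[
\sum_{j<M}\Ex_t\theta_{t+j}^2\le C(Q+M/N)
\]
with respect to the uniform law. Suppose that $Q\le c_1$, with $c_1\le1$ a small constant. By Pinsker's inequality and \req{spread}, $\mu(t+M)$ belongs to $\{\mu:|m^\mu(y(t))|\ge\kappa\sqrt N\}$ with probability at least $\kappa/2$. On the other hand, \req{lip} and \req{four} give
\[
\Ex_t\big|m(y(t+M))-m(y(t))\big|_\infty\le\frac\lambda4\sum_{j<M}\Ex_t|g(D(t+j))|\le C\lambda M\sqrt N .
\]
If $\lambda M$ is small enough, this change exceeds $\kappa\sqrt N/2$ with probability at most $\kappa/4$. Then $u_{t+M}\ge\kappa/2$ with probability at least $\kappa/4$. In all cases, therefore, $Q\ge\min(c_1,\kappa^3/16)$.

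Summing \req{drift2} over the window gives $\Ex_tF_{t+M+1}-F_t\le-cN$ for small $\lambda M$ and large $N$. By the strong law, $\limsup F_T/T\le-cN/M$. But $F(y)\ge-k_*\cdot y-C_0\ge-|k_*|_\infty|y|_1-C_0$. With \req{kstar}, this yields $\liminf|y(T)|_1/T\ge c\sqrt N/M^{3/2}$, and \req{H} completes the proof. \qed
\end{pf}

The same proof applies to uniform random information, for which $\mu(t+M)$ is exactly uniform. In this regime the critical line depends neither on the origin of the information nor on which of the two payoffs is used.

The origin of the information does matter for a weaker form of learning, namely that the bar be crowded half of the time. Take a constant level, and from now on let $\gamma=\sqrt P|\bar a-L/N|/\sigma$, which may grow with $N$. W.h.p.\ $|Gx|\le CN$ for all $x$, so at most $CP/\gamma^2$ coordinates of $Gx+b$ differ in sign from those of $b$. With uniform random information, a large bias therefore forces $|\avg\omega|\ge1-C/\gamma^2$, whatever the payoff. Ref.~\cite{CM03} found numerically, for the linear payoff, that true information can improve coordination, and attributed this to a concentration of the game on fewer histories. For the sign payoff, which is the one of the original EFBP, we show that true information removes the imbalance altogether. Neither noise nor slow learning is needed.

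\begin{thm}\label{t5}
Consider true information, the sign payoff, random binary strategies and a constant half-integer level, with $P/N\to\alpha\in(0,\infty)$. There is $C=C(\alpha,\bar a)$ such that w.h.p., for each $\gamma$ and each $\lambda\in(0,\infty)$, a.s.
\[
\limsup_{T\to\infty}\Big(\frac1T\sum_{t<T}\omega(t)\Big)^2\le\frac6M\ln\big[1+CM(M+\gamma+\lambda)\big].
\]
The fraction of crowded evenings thus tends to $1/2$ for every $\alpha$, provided that $\gamma+\lambda\le N^{o(1)}$.
\end{thm}

\begin{pf}
If $|m_t|\ge\sqrt N$, Chebyshev's inequality shows that $\Ex_t\omega(t)$ has the sign of $m_t$. Hence $-m_t\Ex_t\omega(t)\le\sqrt N$ always, and \req{drift} gives $\limsup F_T/T\le N(1+\lambda)$. Let $v_T=y(T)/(T\sqrt N)$, so that $|v_T|_1\le1$. By \req{best} and the homogeneity of $f$,
\begin{equation}\label{fv}
\limsup f(v_T)\le\sqrt N(1+\lambda).
\end{equation}

To bound $f$ from below, keep two strategies per agent and put $\xi_i=a_{i,1}-a_{i,2}$:
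\[
f(v)\ge\sum_\mu v^\mu\Big[L-\frac12\sum_i(a_{i,1}^\mu+a_{i,2}^\mu)\Big]+\frac12\sum_i|\xi_i\cdot v| .
\]
By Hoeffding's inequality, w.h.p.\ every square bracket is at most $C(\gamma+\sqrt M)\sqrt N$ in absolute value. The moment inequality used in \req{holder} gives $\Ex|\xi_i\cdot v|\ge c|v|$. Symmetrisation and the contraction principle \cite{LT} give, with independent fair signs $\epsilon_i$,
\[
\Ex\sup_{|v|_1\le1}\Big|\sum_i\big(|\xi_i\cdot v|-\Ex|\xi_i\cdot v|\big)\Big|\le4\,\Ex\Big|\sum_i\epsilon_i\xi_i\Big|_\infty\le C\sqrt{NM}.
\]
By Markov's inequality, w.h.p.\ $f(v)\ge cN|v|-C(M+\gamma)\sqrt N$ for all $|v|_1\le1$. Together with \req{fv}, this gives
\begin{equation}\label{R}
\limsup\sqrt P\,|v_T|\le R:=C(M+\gamma+\lambda).
\end{equation}

It remains to use the fact that the histories are made of the outcomes. For $|z|\le1/3$, write
\[
\Pi_t=\prod_{j<M}\big(1+z\omega(t+j)\big)=1+z\sum_{j<M}\omega(t+j)\,\phi_j(\mu(t+j)),
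\]
where $\phi_j(\mu)$ is the product of $1+z\omega$ over the $j$ most recent letters $\omega$ of $\mu$. The time average of the $j$th term of the sum is $\sum_\mu v_T^\mu\phi_j(\mu)+o(1)$, and $\sum_\mu\phi_j(\mu)^2=P(1+z^2)^j$. By \req{R} and the Cauchy--Schwarz inequality, the time average of $\Pi_t$ is asymptotically at most $(1+MR)e^{Mz^2/2}$.

Now take a subsequence along which $T^{-1}\sum_{t<T}\omega(t)\to\bar\omega$. Since $\ln(1+z\omega)\ge z\omega-z^2$, Jensen's inequality shows that the same time average is asymptotically at least $e^{M(z\bar\omega-z^2)}$. The choice $z=\bar\omega/3$ gives $M\bar\omega^2/6\le\ln(1+MR)$. \qed
\end{pf}

The statement of Ref.~\cite{C03} that agents with memory cannot reach the level when $\gamma>1/\sqrt\pi$ therefore depends on what reaching it means. It is correct history by history, for $S=2$ and slow learning (Theorems~\ref{t3} and~\ref{t4}). It does not extend to the frequency of crowded evenings under the sign payoff. There the level is asymptotically a median of the attendance for every fixed $\gamma$, although our bound decays only like $(\ln\ln N/\ln N)^{1/2}$.

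To conclude, whether a minority mechanism learns a resource level is decided by one geometric condition: the level must lie in the polytope spanned by the agents' strategies. For random strategies this condition gives the critical line \req{ac}. The line holds with random information at every learning rate, and with the true history when learning is slow. The true history also balances crowded and uncrowded evenings where random information cannot. Our location of the transition for the true history requires $\Gamma\le N^{-14}$ without noise, and $\lambda\ll(\ln N)^{-3}$ with noise. Whether it stays at $\alpha_c$ for $\lambda$ of order one, or for agents who always play their best strategy, remains open.

\begin{thebibliography}{99}
\bibitem{Arthur} W. B. Arthur, Am. Econ. Assoc. Papers and Proc. {\bf 84}, 406 (1994)
\bibitem{CZ97} D. Challet and Y.-C. Zhang, Physica A {\bf 246}, 407 (1997)
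\bibitem{C03} D. Challet, Minority mechanisms in models of agents learning collectively a resource level, preprint cond-mat/0312381
\bibitem{CM03} D. Challet, M. Marsili and G. Ottino, Physica A {\bf 332}, 469 (2004), preprint cond-mat/0306445
\bibitem{Cavagna} A. Cavagna, Phys. Rev. E {\bf 59}, R3783 (1999)
\bibitem{CMZ} D. Challet, M. Marsili and R. Zecchina, Phys. Rev. Lett. {\bf 84}, 1824 (2000)
\bibitem{MCZ} M. Marsili, D. Challet and R. Zecchina, Physica A {\bf 280}, 522 (2000), preprint cond-mat/9908480
\bibitem{HC} J. A. F. Heimel and A. C. C. Coolen, Phys. Rev. E {\bf 63}, 056121 (2001)
\bibitem{Memory} D. Challet and M. Marsili, Phys. Rev. E {\bf 62}, 1862 (2000), preprint cond-mat/0004196
\bibitem{Coolen} A. C. C. Coolen, J. Phys. A {\bf 38}, 2311 (2005), preprint cond-mat/0410335
\bibitem{LVS} Y. Li, A. VanDeemen and R. Savit, Physica A {\bf 284}, 461 (2000), preprint nlin/0002004
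\bibitem{Thermal} A. Cavagna, J. P. Garrahan, I. Giardina and D. Sherrington, Phys. Rev. Lett. {\bf 83}, 4429 (1999)
\bibitem{CBL} N. Cesa-Bianchi and G. Lugosi, {\em Prediction, Learning, and Games}, Cambridge University Press, 2006
\bibitem{Blackwell} D. Blackwell, Pacific J. Math. {\bf 6}, 1 (1956)
\bibitem{Herding} M. Welling, Herding dynamical weights to learn, Proc. ICML (2009); F. Bach, S. Lacoste-Julien and G. Obozinski, On the equivalence between herding and conditional gradient algorithms, Proc. ICML (2012)
\bibitem{Gordon} C. Thrampoulidis, S. Oymak and B. Hassibi, Proc. COLT, PMLR {\bf 40}, 1683 (2015), building on Y. Gordon, Lecture Notes in Math. {\bf 1317}, 84 (1988), and M. Stojnic, preprint arXiv:1303.7291
\bibitem{Lindeberg} S. Chatterjee, Ann. Probab. {\bf 34}, 2061 (2006); S. B. Korada and A. Montanari, IEEE Trans. Inf. Theory {\bf 57}, 2440 (2011)
\bibitem{LPRTV} A. E. Litvak, A. Pajor, M. Rudelson, N. Tomczak-Jaegermann and R. Vershynin, J. Reine Angew. Math. {\bf 589}, 1 (2005)
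\bibitem{Producers} D. Challet, M. Marsili and Y.-C. Zhang, Physica A {\bf 276}, 284 (2000)
\bibitem{Hajek} B. Hajek, Adv. Appl. Probab. {\bf 14}, 502 (1982)
\bibitem{LT} M. Ledoux and M. Talagrand, {\em Probability in Banach Spaces}, Springer, 1991, Theorem 4.12
\end{thebibliography}
\end{document}
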